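\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\dvr}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\allowdisplaybreaks

\title{Multipoint stress methods for elasticity on corner-point grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

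\begin{document}
\maketitle

\begin{abstract}
We construct two multipoint stress methods for linear elasticity on corner-point grids with vertical pillars. The cells may be arbitrarily thin, have non-planar faces, pinch out, and fail to match across faults. The stiffness tensor may be anisotropic and jump across every face. Both methods balance momentum on each cell, and local elimination along the pillars reduces them to symmetric and positive definite systems. The first method has one displacement vector per cell. The second adds one scalar per cell and is free of volumetric locking. We prove a discrete Korn inequality and an inf-sup condition with constants independent of the cell thicknesses and the fault geometry. The stress, displacement, and face tractions converge for every weak solution, and with first order for cellwise smooth solutions. The error constants are independent of the aspect ratios, and for the second method also of the Lam\'e parameter $\lambda$. The construction also gives a symmetric, unconditionally coercive, and convergent multipoint flux method for Darcy flow on the same grids.
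\end{abstract}

\section{Introduction}

Multipoint stress methods compute the deformation of a porous medium on the grid that is used for flow, with few unknowns per cell and with an exact balance of forces. They include the multipoint stress approximation (MPSA) \cite{Nordbotten,KN} and the multipoint stress mixed finite element (MSMFE) methods on simplices \cite{AKNY1}, quadrilaterals \cite{AKNY2}, and cuboids \cite{YY}. They are modeled on the multipoint flux approximation (MPFA) \cite{Aavatsmark,ER} and its mixed finite element counterpart \cite{WY}. The industry standard for reservoir models, however, is the corner-point grid. Its cells follow the sedimentary layers. They are far wider than they are thick, their top and bottom faces are twisted, they degenerate where a layer pinches out, and they do not match across faults.

The available theory does not cover such grids. The MSMFE methods of Yazici and Yotov \cite{YY}, which are our starting point, are symmetric and positive definite. They are analyzed on shape-regular conforming cuboids, and their robustness for nearly incompressible materials is observed numerically. MPSA applies to general grids, but it is non-symmetric and its convergence rests on local coercivity conditions \cite{Nordbotten}. The convergence theory for the two-point stress approximation \cite{TPSA} requires face-orthogonal grids with cells and faces of quasi-uniform size. The difficulties that reservoir grids cause for MPSA and for virtual elements are studied computationally in \cite{NNR,ANR}. A recent locking-free polytopal method \cite{DK} uses nodal and face unknowns. Even for Darcy flow, the symmetric multipoint methods need smooth quadrilateral or hexahedral grids \cite{WY,AEKWY}, while the methods for rough grids give up symmetry and require a coercivity condition \cite{KW,WXY}; see the survey \cite{NKsurvey}. We know of no conservative scheme with one displacement or pressure per cell for which convergence has been proved uniformly with respect to layer thickness, pinch-outs, and faults.

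In this paper we develop two such methods. We assume that the horizontal grid is a regular rectangular one, that the layer boundaries have bounded slopes, and that the cell thickness is $O(h)$. No lower bound on any thickness or face area is imposed, and neighboring columns need not be related in any way. The first multipoint stress corner-point method, MSCP-3, has three unknowns per cell. It has a 27-point stencil on unfaulted grids, except where almost all of a package of layers pinches out in one column. The second method, MSCP-4, has four unknowns per cell and is locking-free. Our main result, Theorem~\ref{thm:error}, bounds the error of both methods by the distance of the solution from cellwise smooth fields. Its constant does not depend on the number, thickness, or arrangement of the layers. Theorem~\ref{thm:traction} gives the same bound for the conservative face tractions, and Theorem~\ref{thm:darcy} treats Darcy flow.

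The construction has three ingredients. The interaction regions are segments of the pillars instead of vertex patches. The displacement of a cell is placed at the center of its top face, so that the vertical derivative is available in every layer. Finally, a correction on the vertical midline of each wall restores an exact Green formula in the presence of twisted faces and faults. Subcell gradients and their local elimination come from MPFA and MPSA. Stabilized gradient reconstructions are in the spirit of \cite{EGH,DiPietro}, and the splitting of the error follows the gradient discretization method \cite{GDM}. We compare with a conforming function to prove Korn's inequality, as in \cite{Brenner}, and the last step of the inf-sup proof adapts an argument of Verf\"urth \cite{Verfurth}. The main work is to make these steps independent of the vertical geometry.

We work on a box with a traction-free top and clamped sides and bottom. The constants depend on the contrast in the shear stiffness. Inclined pillars are covered only for Darcy flow. The paper is theoretical and reports no computations.

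Section 2 introduces the problem, the grids, and the discrete gradient. The two methods and their stability are the subject of Sections 3 and 4. Section 5 contains the error estimates.

\section{The model problem and its approximation}

We write points as $x=(y,z)\in\R^2\times\R$ and identify $\R^2$ with the horizontal vectors in $\R^3$. The coordinate vectors are $\be_1,\be_2,\be_3$. Let $\Omega=\omega\times(0,H)$ with $\omega$ a rectangle, $\Gamma_N=\omega\times\{H\}$, and $\Gamma_D=\partial\Omega\setminus\Gamma_N$. The $L^2(\Omega)$ inner product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$, the $H^k(\Omega)$ norm is $\|\cdot\|_k$, and $\cV=\{w\in H^1(\Omega,\R^3): w=0 \text{ on }\Gamma_D\}$. Given $f\in L^2(\Omega,\R^3)$, let $u\in\cV$ be the weak solution of
\begin{equation}\label{model}
\sigma=D\epsilon(u)+pI,\quad p=\lambda\dvr u,\quad -\dvr\sigma=f\ \text{ in }\Omega,\qquad \sigma n=0\ \text{ on }\Gamma_N,
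\end{equation}
where $\epsilon(u)=\sym\nabla u$. Here $D(x)$ is a measurable self-adjoint operator on symmetric matrices with $\mu|\epsilon|^2\le D\epsilon:\epsilon\le\mu_1|\epsilon|^2$ and $\mu>0$. For a general matrix we set $DX=D\sym X$. The coefficient $\lambda\ge0$ is constant on each cell and may be arbitrarily large.

The constants $C$, and those implied by $O(\cdot)$, depend only on $\Omega$, $\mu$, $\mu_1$, and the two parameters $\rho$ and $\vartheta$ introduced below. In particular they do not depend on $\lambda$. By Korn's inequality, $\|u\|_1\le C\|f\|$.

\subsection{Corner-point grids}

Let $\omega$ be partitioned by a tensor-product grid into rectangles $T$, with centers $y_T$, edges $e$, edge midpoints $y_e$, and nodes $r$. Above $T$, $e$, and $r$ lie a \emph{column}, a \emph{wall}, and a \emph{pillar}. Each column has its own \emph{horizons}, which are distinct bilinear functions
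\[
0=\zeta_0\le\zeta_1\le\dots\le\zeta_{k_T}=H\quad\text{on }\overline T .
\]
A cell $E$ is the region between two consecutive horizons, denoted by $\zeta_E^-\le\zeta_E^+$. The cell below $E$ is $E^-$. For a fixed $\rho\ge1$ we assume:
\begin{enumerate}[label={\bf(A\arabic*)}]
\item The sides of the rectangles $T$ have lengths in $[h/\rho,h]$, and $\ell:=3\rho h\le H$.
\item $|\nabla\zeta_k|\le\rho$ and $\zeta_k-\zeta_{k-1}\le\rho h$ for all horizons.
\end{enumerate}
There are no other assumptions on the grid. For $E$ in the column $T$ and $y\in\overline T$ we set
\begin{gather*}
I_E(y)=(\zeta_E^-(y),\zeta_E^+(y)),\qquad t_E(y)=|I_E(y)|,\qquad t_E=t_E(y_T)>0,\\
z_E=\zeta_E^+(y_T),\qquad x_E=(y_T,z_E),\qquad N_E=|T|\,(-\nabla\zeta_E^-(y_T),1).
\end{gather*}
Thus $N_E$ is the upward vector area of the bottom face. Since $t_E(\cdot)$ is bilinear and nonnegative,
\begin{equation}\label{thick}
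|E|=|T|t_E=\frac{|T|}4\sum_{r\in\overline T}t_E(r),\qquad t_E(y)\le4t_E,\qquad|\nabla t_E(y)|\le Ct_E/h .
\end{equation}
The heights $z$ of the points of one cell range over an interval of length at most $\ell$. We denote by $P_h$ the cellwise constant functions and by $Q_h$ the $L^2$-projection onto $P_h$, and we set $D_h=Q_hD$.

For an edge $e$ of $T$, $n$ is the outward unit normal and $d=|y_e-y_T|$, so that $|T|=2d|e|$. The rectangle on the other side of $e$ is $T'$, with $d'=|y_e-y_{T'}|$. At a given point of the wall, $E$ and $E'$ are the cells of $T$ and $T'$ that meet there. If $e\subset\partial\omega$, all quantities attached to $T'$ or $E'$ are zero.

The horizons of the columns adjacent to a node $r$ cut its pillar into open intervals $s$, called \emph{segments}. A segment has a node $r_s$, a midpoint $z_s$, and a length $|s|>0$. Each adjacent column has exactly one cell $E$ with $s\subset I_E(r_s)$. We then write $E\sim s$ and set $m_{s,E}=|s||T|/4$. By \eqref{thick}, $\sum_{s\sim E}m_{s,E}=|E|$.

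For $j=0,\dots,\lfloor H/\ell\rfloor$, the cells of a column whose closures meet the slab $|z-j\ell|\le\ell$ form a \emph{block} $B$. The cells of $B$ are consecutive, and their heights lie in an interval $\Lambda_B\ni j\ell$ of length at most $4\ell$. The blocks of a column, and the intervals $\Lambda_B$, have bounded overlap. Every cell $E$ is contained in the slab of some block, which we call $B(E)$. Fix $\vartheta\in(0,1]$. A block is \emph{degenerate} if
\[
\sum_{E\in B}\min_{y\in\overline T}t_E(y)<\vartheta h .
\]
Since $\sum_{E\in B}t_E\ge\ell$, for small $\vartheta$ this happens only if almost all of the block consists of cells that nearly pinch out in this column. Degenerate blocks are allowed.

\subsection{A discrete gradient}

Let $Y_h$ be the space of triples $\bv=(v,\varphi,\xi)$, where $v\in P_h^3$, $\varphi\in P_h$, and $\xi$ consists of a vector $\xi_{s,e}\in\R^3$ for each segment $s$ and each edge $e$ ending at $r_s$. We require $\xi_{s,e}=0$ if $e\subset\partial\omega$. The vector $v_E$ represents the displacement at $x_E$, and $\xi_{s,e}$ the displacement extrapolated from the pillar to $(y_e,z_s)$. The scalar $\varphi$ is used only in the second method. With $v_{E^-}=0$ for a bottom cell, define
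\[
a_E=\frac{v_E-v_{E^-}}{t_E},\qquad V_E(z)=v_E+a_E(z-z_E).
\]
For $y\in\overline T$, let $V_T^y$ and $a_T^y$ be the functions on $(0,H)$ that equal $V_E$ and $a_E$ on $I_E(y)$. The function $U_T=V_T^{y_T}$ is continuous and piecewise linear, with $U_T(0)=0$.

For $E\sim s$, the matrix $G^0_{s,E}$ is defined by
\begin{equation}\label{G0}
G^0_{s,E}\,\be_3=a_E,\qquad G^0_{s,E}\,n=\frac{\xi_{s,e}-V_E(z_s)}{d}\quad\text{for the two edges $e$ of $T$ at $r_s$}.
\end{equation}
We correct it on the midlines $\{y_e\}\times(0,H)$. For an edge $e$ of $T$ with $t_E(y_e)>0$, let
\begin{equation}\label{R}
g_{E,e}=\frac1{2t_E(y_e)}\sum_{s\sim E,\ r_s\in\overline e}|s|\,G^0_{s,E}n,\qquad R_{E,e}(z)=V_E(z)+d\,g_{E,e}.
\end{equation}
The first expression is an average, because the lengths $|s|$ add up to $2t_E(y_e)$. Edges with $t_E(y_e)=0$ are omitted from all sums. The single-valued wall displacement is
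\begin{equation}\label{xihat}
\hat\xi_e(z)=\tfrac12\big(R_{E,e}(z)+R_{E',e}(z)\big)+h(\varphi_E-\varphi_{E'})\,n,\qquad z\in I_E(y_e)\cap I_{E'}(y_e),
\end{equation}
on interior walls, and $\hat\xi_e=0$ on boundary walls. Finally,
\begin{equation}\label{G}
Z_{E,e}=\frac1{d\,t_E(y_e)}\int_{I_E(y_e)}(\hat\xi_e-R_{E,e})\,dz,\qquad
G_{s,E}=G^0_{s,E}+\sum_{e\subset\partial T,\ r_s\in\overline e}Z_{E,e}\otimes n .
\end{equation}
We split each cell in any way into measurable sets of volumes $m_{s,E}$, and let $G^0\bv$ and $G\bv$ be the functions on $\Omega$ with the values $G^0_{s,E}$ and $G_{s,E}$ on these sets. The discrete equations will not depend on the splitting. We set
\[
\dvr_h\bv=Q_h\tr G\bv,\qquad\|\bv\|_h^2=\|G^0\bv\|^2+\|\varphi\|^2 .
\]
By \eqref{G0}, $\|\cdot\|_h$ is a norm on $Y_h$.

\begin{lemma}\label{lem:green}
For every cell $E$,
\begin{equation}\label{green}
\int_EG\bv=(v_E-v_{E^-})\otimes N_E+\sum_{e\subset\partial T}|e|\int_{I_E(y_e)}(\hat\xi_e-v_E)\otimes n\,dz .
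\end{equation}
\end{lemma}

\begin{proof}
The weights $m_{s,E}$ with $r_s\in\overline e$ add up to $d|e|t_E(y_e)$. Hence \eqref{G0}--\eqref{G} give
\[
\int_EG\bv=|E|\,a_E\otimes\be_3+\sum_e|e|\int_{I_E(y_e)}(\hat\xi_e-V_E)\otimes n\,dz .
\]
The function $\phi=\frac12(\zeta_E^+-z_E)^2-\frac12(\zeta_E^--z_E)^2$ is quadratic on each of the two coordinate lines through $y_T$, so central differences give its gradient exactly. Therefore
\[
\sum_e|e|\int_{I_E(y_e)}(z-z_E)\,dz\;n=\sum_e|e|\phi(y_e)n=|T|\nabla\phi(y_T)=|T|t_E\nabla\zeta_E^-(y_T).
\]
Substituting $V_E=v_E+a_E(z-z_E)$ gives \eqref{green}.
\end{proof}

We use three stabilizing terms. The jump of the tangential gradient across a wall is
\[
J_{s,e}=(G^0_{s,E}-G^0_{s,E'})(I-n\otimes n).
\]
For a cell $E$ of a degenerate block $B$ and $s\sim E$, define the horizontal vector
\begin{equation}\label{kappa}
\kappa^B_{s,E}=\big((G^0_{s,E})_{31},(G^0_{s,E})_{32}\big)+(a_E)_3\nabla\zeta_E^+(y_T)-\sum_{\tilde E\in B,\ \tilde E\le E}(a_{\tilde E})_3\nabla t_{\tilde E}(y_T),
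\end{equation}
where $\tilde E\le E$ means that $\tilde E$ is $E$ or lies below it. The quadratic forms are
\begin{gather*}
S_1(\bv)=\sum_s\sum_{e:\,r_s\in\overline e}h^2|s||J_{s,e}|^2,\qquad
S_2(\bv)=\sum_E\sum_{e\subset\partial T}h^2t_E(y_e)|Z_{E,e}|^2+\|\varphi\|^2,\\
S_3(\bv)=\sum_{B\text{ degenerate}}\ \min_{c\in\R^2}\sum_{E\in B}\sum_{s\sim E}m_{s,E}|\kappa^B_{s,E}-c|^2,\qquad S=S_1+S_2+S_3 .
\end{gather*}
The same letters with two arguments denote the associated symmetric bilinear forms. The term $S_3$ links the rotations at different pillars of a column when the cells themselves do not. By \eqref{G},
\begin{equation}\label{GG0}
\|G\bv-G^0\bv\|^2\le CS_2(\bv).
\end{equation}

\subsection{A conforming companion}

The next lemma compares different vertical lines in one column. It is what allows us to ignore the thicknesses of the individual cells.

\begin{lemma}\label{lem:vert}
For $y\in\overline T$ and arbitrary vectors $c_B$ attached to the blocks of the column $T$,
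\[
\int_0^H\Big(h^{-2}|V_T^y-U_T|^2+|a_T^y-\partial_zU_T|^2\Big)dz\le C\sum_B\sum_{E\in B}t_E|a_E-c_B|^2 .
\]
The same bound holds for each component separately.
\end{lemma}

\begin{proof}
Let $z\in I_E(y)$ and $B=B(E)$. Then $V_E(z)-U_T(z)=\int_{z_E}^z(a_E-\partial_zU_T)$. Between $z_E$ and $z$, $\partial_zU_T$ takes only values $a_{\tilde E}$ with $\tilde E\in B$. Thus
\[
|V_E(z)-U_T(z)|^2\le2\ell^2|a_E-c_B|^2+2\ell\sum_{\tilde E\in B}t_{\tilde E}|a_{\tilde E}-c_B|^2 .
\]
Integrate over $I_E(y)$ and sum over the cells with $B(E)=B$, using $t_E(y)\le4t_E$ and $\sum_{E\in B}t_E(y)\le4\ell$. For the second term, argue in the same way with $|a_E-\partial_zU_T|\le|a_E-c_B|+|\partial_zU_T-c_B|$.
\end{proof}

Let $\omega_r$ be the union of the quarters of the rectangles adjacent to the node $r$. The sets $\omega_r$ form a tensor-product grid whose vertices are the centers $y_T$ and points of $\partial\omega$. For each $z$, let $W(\cdot,z)$ be continuous and bilinear on this grid, equal to $U_T(z)$ at $y_T$, and zero on $\partial\omega$. Then $W=W(v)\in\cV$. We also set
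\[
\Theta(\bv)^2=\sum_E\Big(|E||a_E|^2+\sum_{e\subset\partial T}\int_{I_E(y_e)}|\hat\xi_e-v_E|^2dz\Big).
\]

\begin{lemma}\label{lem:bounds}
For all $\bv\in Y_h$,
\[
\|G\bv\|+S(\bv)^{1/2}+\Theta(\bv)+\|W\|_1+h^{-1}\|W-v\|\le C\|\bv\|_h .
\]
\end{lemma}

\begin{proof}
For $z\in s$ and an edge $e$ at $r_s$, \eqref{G0} gives
\begin{equation}\label{jump}
V_{E'}(z)-V_E(z)=d\,G^0_{s,E}n+d'G^0_{s,E'}n+(a_{E'}-a_E)(z-z_s).
\end{equation}
Together with Lemma~\ref{lem:vert} for $c_B=0$, applied at the nodes and at the edge midpoints, this yields
\begin{equation}\label{horiz}
\sum_e\int_0^H\Big(|U_{T'}-U_T|^2+|V_{T'}^{y_e}-V_T^{y_e}|^2\Big)dz\le C\|G^0\bv\|^2 .
\end{equation}
On $\omega_r\times(0,H)$, the horizontal derivatives of $W$ are convex combinations of the quotients $\pm(U_{T'}-U_T)/(d+d')$ for the edges at $r$. Likewise $\partial_zW$ is a convex combination of the functions $\partial_zU_T$. Zero is included in these combinations if $r\in\partial\omega$. This bounds $\|W\|_1$. At a point $(y,z)\in E$ with $y\in\omega_r$, $|W-U_T(z)|$ is at most the sum of the differences $|U_{T'}-U_T|(z)$ over the edges at $r$. Also $|U_T(z)-v_E|\le\int_{|\tilde z-z|\le\ell}|\partial_zU_T|\,d\tilde z$. This bounds $\|W-v\|$.

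Since $g_{E,e}$ is an average, $\sum_{E,e}\int_{I_E(y_e)}|R_{E,e}-V_E|^2\le C\|G^0\bv\|^2$. Moreover $|V_E-v_E|\le\ell|a_E|$ on $I_E(y_e)$. With \eqref{horiz} and \eqref{xihat}, this bounds $\Theta$ and $S_2$, and then $G\bv$ by \eqref{GG0}. The bound for $S_1$ is immediate. For $S_3$, note that by \eqref{thick} the sum in \eqref{kappa} is at most
\begin{equation}\label{prefix}
\frac Ch\sum_{\tilde E\in B}t_{\tilde E}|(a_{\tilde E})_3|\le C\Big(h^{-3}\sum_{\tilde E\in B}|\tilde E||(a_{\tilde E})_3|^2\Big)^{1/2},
\end{equation}
and that $\sum_{E\in B}|E|\le Ch^3$.
\end{proof}

\subsection{Interpolation of displacements and stresses}

Let $\cV^*$ consist of the $w\in\cV\cap C(\overline\Omega)^3$ whose restriction to each cell extends to a $W^{2,\infty}$ function on the convex hull of that cell. Let $\X^*$ consist of the matrix fields $\tau\in H(\dvr;\Omega)$ that are Lipschitz on each cell and satisfy $\tau n=0$ on $\Gamma_N$. Denote by $M_E(w)$, respectively $M_E(\tau)$, the largest Lipschitz constant of the extended gradient of $w$, respectively of $\tau$, among the cells within distance $5\ell$ of $E$. We set
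\[
|w|_{2,h}^2=\sum_E|E|M_E(w)^2,\qquad|\tau|_{1,h}^2=\sum_E|E|M_E(\tau)^2 .
\]
Jumps of $\nabla w$ and $\tau$ between cells do not contribute to these seminorms. For general $w\in\cV$ and $\tau\in L^2$, define
\[
\alpha(w)=\inf_{\tilde w\in\cV^*}\big(\|w-\tilde w\|_1+h|\tilde w|_{2,h}\big),\qquad
\beta(\tau)=\inf_{\tilde\tau\in\X^*}\big(\|\tau-\tilde\tau\|+h|\tilde\tau|_{1,h}\big).
\]

\begin{lemma}\label{lem:moll}
Let $0\le\gamma\le1$, $\gamma\ne\frac12$. For $w\in\cV\cap H^{1+\gamma}$ there is $\tilde w\in\cV^*$ with
\[
\|w-\tilde w\|\le Ch\|w\|_1,\qquad\|w-\tilde w\|_1+h|\tilde w|_{2,h}\le C_\gamma h^\gamma\|w\|_{1+\gamma}.
\]
For $\tau\in H^\gamma$, with $\tau n=0$ on $\Gamma_N$ if $\gamma>\frac12$, we have $\beta(\tau)\le C_\gamma h^\gamma\|\tau\|_\gamma$.
\end{lemma}

\begin{proof}
Extend $w$ by odd reflection across the faces of $\Gamma_D$ and by a higher order reflection across $\Gamma_N$. Extend $\tau$ by odd reflection across $\Gamma_N$ in its third column, and by even reflection otherwise. These extensions preserve the stated regularity. Convolve with a kernel of radius $h$ that is even in each variable. The results satisfy the boundary conditions by symmetry. The usual mollifier estimates hold with the maximum norm on cubes of side $h$, summed in $\ell^2$ with weight $h^3$. They imply the assertions, since the cells within distance $Ch$ of a cube have total volume $O(h^3)$.
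\end{proof}

For $w\in\cV^*$, define $\cI w=(v,0,\xi)\in Y_h$ by
\[
v_E=w(x_E),\qquad\xi_{s,e}=w(r_s,z_s)+\nabla w(r_s,z_s)(y_e-r_s).
\]
The derivative here is tangential to the wall, and the sides of $E$ and $E'$ both contain a neighborhood of $(r_s,z_s)$ in the wall. So $\xi_{s,e}$ is single-valued, and it vanishes on boundary walls.

\begin{lemma}\label{lem:interp}
For $w\in\cV^*$ and $\cI w=(v,0,\xi)$,
\[
\|G^0\cI w-\nabla w\|+\|G\cI w-\nabla w\|+S(\cI w)^{1/2}\le Ch|w|_{2,h},\qquad\|v-w\|\le Ch\big(\|\nabla w\|+h|w|_{2,h}\big).
\]
\end{lemma}

\begin{proof}
Let $M=M_E(w)$ and let $\pi_E$ be the affine Taylor polynomial of $w|_E$ at $x_E$. Then $a_E=\partial_z\pi_E+O(t_EM)$. Hence $V_E(z)=\pi_E(y_T,z)+O(h^2M)$ for $|z-z_E|\le\ell$. Also $\xi_{s,e}=\pi_E(y_e,z_s)+O(h^2M)$. Thus $G^0_{s,E}=\nabla\pi_E+O(hM)$. The tangential gradient of $w$ is continuous at $(r_s,z_s)$, and zero on a boundary wall, so $J_{s,e}=O(hM)$. For $z\in I_E(y_e)$,
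\[
R_{E,e}(z)=\pi_E(y_e,z)+O(h^2M)=w(y_e,z)+O(h^2M).
\]
The same holds on the other side of the wall, so $Z_{E,e}=O(hM)$.

To treat $S_3$, let $\theta_E^\pm$ be the gradient of $y\mapsto w_3(y,\zeta_E^\pm(y))$ at $y_T$. Continuity of $w$ gives $\theta_E^-=\theta_{E^-}^+$. We apply the chain rule inside $E$ at two points a distance $t_E$ apart and obtain
\[
\theta_E^+-\theta_E^-=(a_E)_3\nabla t_E(y_T)+O(t_EM).
\]
The first two terms of \eqref{kappa} add up to $\theta_E^++O(hM)$. Summing the last display over $\tilde E\le E$ therefore gives $\kappa^B_{s,E}=\theta_{E_0}^-+O(hM)$, where $E_0$ is the lowest cell of $B$. This proves the first bound. The second follows from $|w(x)-w(x_E)|\le Ch|\nabla w(x)|+Ch^2M$ for $x\in E$.
\end{proof}

We next construct a commuting interpolant of the stress. Its wall part lives on the midlines. At a fault the horizons of the two columns cross, and the argument must account for this.

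\begin{lemma}\label{lem:flux}
Let $\tau\in\X^*$, $\tau_E=Q_h\tau|_E$, and $M_E=M_E(\tau)$. There are vectors $F_E^\pm$ and functions $\psi_{T,e}:(0,H)\to\R^3$ such that $F_E^-=F_{E^-}^+$, $F_E^+=0$ for top cells, $\psi_{T',e}=-\psi_{T,e}$ on interior walls, and
\begin{gather}
F_E^+-F_E^-+\sum_{e\subset\partial T}\int_{I_E(y_e)}\psi_{T,e}\,dz=\int_E\dvr\tau,\label{balance}\\
|F_E^--\tau_EN_E|\le Ch^3M_E,\qquad\big|\psi_{T,e}-|e|\tau_En\big|\le Ch^2M_E\ \text{ a.e. on }I_E(y_e).\label{fluxerr}
\end{gather}
\end{lemma}

\begin{proof}
For $z\in I_E(y_e)$, let $L_T(z)$ be the straight line in the wall that passes through $(y_e,z)$ and is the graph of a convex combination of $\zeta_E^-|_e$ and $\zeta_E^+|_e$. These lines do not cross, and they cover almost all of the wall. Let $\Psi_{T,e}(z)$ be the integral of $\tau n$ over the part of the wall below $L_T(z)$. This function extends continuously to $[0,H]$, and at $z=\zeta_k(y_e)$ it equals the integral below $\zeta_k$. On $I_E(y_e)$,
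\begin{equation}\label{Psi}
\partial_z\Psi_{T,e}=\int_e(\tau n)|_{L_T(z)}\,\frac{t_E(y)}{t_E(y_e)}\,dy=|e|\tau_En+O(h^2M_E).
\end{equation}

On an interior wall, define $\Psi_{T',e}$ in the same way, with the normal $-n$. Let $z\in I_E(y_e)\cap I_{E'}(y_e)$. The lines $L_T(z)$ and $L_{T'}(z)$ meet on the midline and enclose two triangles of equal area. The sum $\Psi_{T,e}(z)+\Psi_{T',e}(z)$ is the difference of the integrals of $\tau n$ over these triangles.

Almost every point $P$ of the triangles lies on a line $L_T(\tilde z)$ inside the side of a cell $\tilde E$ of $T$. Suppose that $P$ is above $L_T(z)$ and below $L_{T'}(z)$; the other case is symmetric. Then $\tilde z>z$. So $L_T(\tilde z)$ is above $L_{T'}(z)$ on the midline and below it at $P$. The two lines therefore cross at a point interior to the sides of both $\tilde E$ and $E'$. Since $\tau n$ is continuous across the wall at that point, $\tau n(P)=\tau_{E'}n+O(hM)$, where $M$ bounds the Lipschitz constants of the cells within distance $3\ell$ of $(y_e,z)$. The constant cancels between the two triangles. By continuity, for all $z\in[0,H]$,
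\begin{equation}\label{bowtie}
|\Psi_{T,e}(z)+\Psi_{T',e}(z)|\le Ch^3M .
\end{equation}

Put $\bar\Psi_{T,e}=\frac12(\Psi_{T,e}-\Psi_{T',e})$ on interior walls and $\bar\Psi_{T,e}=\Psi_{T,e}$ on boundary walls. With $\nu$ the upward unit normal, define
\[
\psi_{T,e}=\partial_z\bar\Psi_{T,e},\qquad
F_E^\pm=\int_{\{z=\zeta_E^\pm(y)\}}\tau\nu\,dS+\sum_{e\subset\partial T}(\Psi_{T,e}-\bar\Psi_{T,e})(\zeta_E^\pm(y_e)).
\]
The divergence theorem gives \eqref{balance}. On top cells $F_E^+=0$, because $\tau\nu=0$ on $\Gamma_N$ and $\Psi_{T,e}(H)=\bar\Psi_{T,e}(H)$. The bounds \eqref{fluxerr} follow from \eqref{Psi}, \eqref{bowtie}, and $\tau_{E'}n=\tau_En+O(hM_E)$ for cells that share a face.
\end{proof}

\begin{lemma}\label{lem:dual}
For all $\tau\in L^2(\Omega,\R^{3\times3})$ and $\bv\in Y_h$,
\[
|(\tau,G\bv-\nabla W(v))|\le C\beta(\tau)\|\bv\|_h .
\]
\end{lemma}

\begin{proof}
First let $\tau\in\X^*$. Replace $\tau$ by $\tau_E$ on each cell, and use \eqref{green}, \eqref{fluxerr}, and the Cauchy--Schwarz inequality. This gives
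\begin{multline}\label{dual}
\Big|(\tau,G\bv)-\sum_E\Big(F_E^-\cdot(v_E-v_{E^-})+\sum_e\int_{I_E(y_e)}\psi_{T,e}\cdot(\hat\xi_e-v_E)\,dz\Big)\Big|\\
\le Ch|\tau|_{1,h}\big(\|G\bv\|+\Theta(\bv)\big).
\end{multline}
The terms with $\hat\xi_e$ cancel. By \eqref{balance}, the remaining sum equals $-(\dvr\tau,v)$. On the other hand, $(\tau,\nabla W)=-(\dvr\tau,W)$ and $\|\dvr\tau\|\le C|\tau|_{1,h}$. Lemma~\ref{lem:bounds} now gives the bound $Ch|\tau|_{1,h}\|\bv\|_h$. For general $\tau$, subtract $\tilde\tau\in\X^*$, apply Lemma~\ref{lem:bounds} to the difference, and take the infimum.
\end{proof}

\section{The multipoint stress method with three unknowns per cell (MSCP-3)}

In both methods the wall values are determined by local problems. Let
\[
b(\bu,\bv)=(D_hG^0\bu,G^0\bv)+(\lambda\tr G^0\bu,\tr G^0\bv)+\mu S_1(\bu,\bv).
\]
For $\bv=(v,\varphi,\xi)$, let $\Xi v$ be the choice of $\xi$ that minimizes $b(\bv,\bv)$, and put $\Pi\bv=(v,\varphi,\Xi v)$. The minimization decouples into one system of size at most $12\times12$ for each segment. Lemma~\ref{lem:Pi} shows that these systems are always uniquely solvable. The global bilinear form is
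\begin{equation}\label{ah}
a_h(\bu,\bv)=(D_hG\bu,G\bv)+(\lambda\dvr_h\bu,\dvr_h\bv)+\mu S(\bu,\bv).
\end{equation}

For the MSCP-3 method we include the whole stiffness tensor in $D$, so that $\lambda=0$, and we take $X_h=\{(v,0,\Xi v):v\in P_h^3\}$. The method is: find $\bu_h\in X_h$ such that
\begin{equation}\label{method}
a_h(\bu_h,\bv)=(f,v)\qquad\forall\,\bv\in X_h .
\end{equation}
The lemmas of this section are proved for general $\lambda\ge0$, as needed in Section 4.

\subsection{Well-posedness of the MSCP-3 method}

For $\bv\in Y_h$ and a segment $s$, let $\eta_s^2=\sum_{E\sim s}|\sym G^0_{s,E}|^2+\sum_e|J_{s,e}|^2$, the second sum being over the edges at $r_s$.

\begin{lemma}\label{lem:segment}
There is a skew-symmetric matrix $\Gamma_s$, equal to zero if $r_s\in\partial\omega$, such that for $E\sim s$, $z\in s$, and the edges $e$ of $T$ at $r_s$,
\begin{equation}\label{seg}
G^0_{s,E}=\Gamma_s+O(\eta_s),\qquad V_{E'}(z)-V_E(z)=(d+d')\Gamma_sn+O(h\eta_s).
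\end{equation}
\end{lemma}

\begin{proof}
The matrix $X=G^0_{s,E}-G^0_{s,E'}$ equals $J_{s,e}+Xn\otimes n$. Since $|c|\le\sqrt2\,|\sym(c\otimes n)|$ for any vector $c$, we get $|X|\le C\eta_s$. So all the matrices $G^0_{s,E}$ are within $C\eta_s$ of the skew part of one of them. If $r_s\in\partial\omega$, they are within $C\eta_s$ of zero. The second relation follows from \eqref{jump}.
\end{proof}

\begin{lemma}\label{lem:Pi}
The operator $\Pi$ is well defined. For $\bv\in Y_h$, $q\in P_h$, and $\tau\in\X^*$,
\begin{equation}\label{Pi}
\|\Pi\bv-\bv\|_h\le C\Big(\|D_hG^0\bv+\lambda qI-\tau\|+h|\tau|_{1,h}+\|\tr G^0\bv-q\|+S_1(\bv)^{1/2}\Big).
\end{equation}
In particular, $\|\Pi\bv\|_h\le C\|\bv\|_h$.
\end{lemma}

\begin{proof}
Let $Y_h^0$ be the space of triples $(0,0,\xi)$. For $\chi\in Y_h^0$ we have $a_E=0$ and $V_E=0$, so \eqref{seg} gives $|\Gamma_s|\le C\eta_s$. Hence $\|\chi\|_h^2\le Cb(\chi,\chi)$ on $Y_h^0$, and $\Pi$ is well defined.

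Since $m_{s,E}/d=|s||e|/2$ is the same on both sides of a wall, all $\chi\in Y_h^0$ satisfy
\begin{equation}\label{cancel}
\sum_{E\sim s}m_{s,E}\,\tau_{s,E}:(G^0\chi)_{s,E}=0\quad\text{if }\tau_{s,E}n=\tau_{s,E'}n\text{ for the interior edges at }r_s .
\end{equation}
This applies to $\tau_{s,E}=\tau|_E(r_s,z_s)$. Thus $|(\tau,G^0\chi)|\le Ch|\tau|_{1,h}\|\chi\|_h$.

Let $k=\tr G^0\bv-q$. On each segment define
\[
\bar k_{s,E}=\lambda_E^{-1}\,\frac{\sum_{\tilde E\sim s}m_{s,\tilde E}\,k_{s,\tilde E}}{\sum_{\tilde E\sim s}m_{s,\tilde E}\,\lambda_{\tilde E}^{-1}} .
\]
If $\lambda$ vanishes on some cell at $s$, we instead let $m_{s,E}\bar k_{s,E}$ equal the numerator on one such cell and be zero on the others. In both cases $\lambda_E\bar k_{s,E}$ is independent of $E$, and $\sum_{E\sim s}m_{s,E}(\bar k-k)_{s,E}=0$. Also $\|\bar k\|\le C\|k\|$, because the weights at a segment are comparable. The at most four cells at $s$ are connected through interior walls, and
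\[
m_{s,E}\tr(G^0\chi)_{s,E}=\tfrac12|s|\sum_e|e|\,\xi_{s,e}\cdot n\qquad\text{for }\chi=(0,0,\xi).
\]
Hence there is $\chi_0\in Y_h^0$ with $\tr G^0\chi_0=\bar k-k$ and $\|\chi_0\|_h\le C\|k\|$.

Now $\lambda\tr G^0(\bv+\chi_0)=\lambda q+\lambda\bar k$, and $(\lambda\bar k,\tr G^0\chi)=0$ by \eqref{cancel}. Since $b(\Pi\bv,\chi)=0$, we obtain for $\chi\in Y_h^0$
\[
b(\Pi\bv-\bv-\chi_0,\chi)=-\big(D_hG^0(\bv+\chi_0)+\lambda qI,G^0\chi\big)-\mu S_1(\bv+\chi_0,\chi).
\]
Insert $\tau$ on the right and take $\chi=\Pi\bv-\bv-\chi_0$. This proves \eqref{Pi}. The last assertion is the case $q=0$, $\tau=0$.
\end{proof}

\begin{theorem}[Discrete Korn inequality]\label{thm:korn}
If {\bf(A1)} and {\bf(A2)} hold, then
\[
\|\bv\|_h^2\le C\big(\|\sym G\bv\|^2+S(\bv)\big)\qquad\forall\,\bv\in Y_h .
\]
\end{theorem}

\begin{proof}
Let $\cE^2=\sum_sh^2|s|\eta_s^2+S_3(\bv)$. By \eqref{GG0}, it suffices to show that $\|G^0\bv\|\le C\cE$. Let $\eta^r$ and $\Gamma^r$ be the functions on the pillar $r$ with the values $\eta_s$ and $\Gamma_s$. Since $(a_E)_3$ is a diagonal entry of $G^0_{s,E}$,
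\begin{equation}\label{a3}
\sum_E|E||(a_E)_3|^2\le C\cE^2 .
\end{equation}

\emph{Step 1: oscillation along a pillar.} Let $B$ be a block of $T$, fix $z_B\in\Lambda_B\cap[0,H]$, and let $r$ be a node of $T$. If $r\in\partial\omega$, put $c_{B,r}=0$. Otherwise define a horizontal vector $c_{B,r}$ by
\[
c_{B,r}\cdot n=-\frac{(U_{T'}-U_T)_3(z_B)}{d+d'}\qquad\text{for the two edges of $T$ at $r$}.
\]
By \eqref{seg} and skew-symmetry,
\[
a_T^r\cdot n=-\be_3\cdot\Gamma^rn+O(\eta^r)=-\frac{(V_{T'}^r-V_T^r)_3}{d+d'}+O(\eta^r).
\]
Also $|(a_T^r)_3|\le\eta^r$. So, for both interior and boundary nodes, on $\Lambda_B\cap(0,H)$ we have
\[
|a_T^r-c_{B,r}|\le C\eta^r+\frac Ch\sum_{\tilde T}\Big(|(V_{\tilde T}^r-U_{\tilde T})_3|+\int_{\Lambda_B\cap(0,H)}|\partial_z(U_{\tilde T})_3|\Big),
\]
where $\tilde T$ runs over the columns at $r$. We square, integrate, and sum. Lemma~\ref{lem:vert} for the third component with $c_B=0$, together with \eqref{a3}, gives
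\begin{equation}\label{pillar}
\sum_B\sum_r\sum_{E\in B}h^2t_E(r)|a_E-c_{B,r}|^2\le C\cE^2 .
\end{equation}

\emph{Step 2: oscillation in a block.} We claim that there are vectors $c_B$ with
\begin{equation}\label{block}
\sum_B\sum_{E\in B}|E||a_E-c_B|^2\le C\cE^2 .
\end{equation}
If $B$ is not degenerate and $r,\tilde r$ are two nodes of its column, then
\[
\vartheta h|c_{B,r}-c_{B,\tilde r}|^2\le2\sum_{E\in B}\Big(t_E(r)|a_E-c_{B,r}|^2+t_E(\tilde r)|a_E-c_{B,\tilde r}|^2\Big).
\]
Take $c_B$ to be any of the vectors $c_{B,r}$. By \eqref{thick}, \eqref{pillar}, and $\sum_{E\in B}t_E(r)\le4\ell$, these blocks satisfy the claim.

If $B$ is degenerate, we use $(G^0_{s,E})_{3i}=-(a_E)_i+O(\eta_s)$ for $i=1,2$. Thus $\kappa^B_{s,E}$ equals the negative of the horizontal part of $a_E$, up to $O(\eta_s)$ and a term bounded by \eqref{prefix}. Take $c_B=-c$, where $c$ is the minimizer in $S_3$, and use \eqref{a3}. This proves \eqref{block}.

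\emph{Step 3: comparison with $W$.} The description of $\nabla W$ in the proof of Lemma~\ref{lem:bounds} and \eqref{seg} show that, on $\omega_r\times(0,H)$,
\[
|\nabla W-\Gamma^r|\le C\eta^r+C\sum_{\tilde T}\Big(h^{-1}|V_{\tilde T}^r-U_{\tilde T}|+|a_{\tilde T}^r-\partial_zU_{\tilde T}|\Big).
\]
Lemma~\ref{lem:vert} and \eqref{block} now give
\[
\sum_r\int_{\omega_r\times(0,H)}|\nabla W-\Gamma^r|^2\le C\cE^2 .
\]
Since $\Gamma^r$ is skew-symmetric, $\|\epsilon(W)\|\le C\cE$. Korn's inequality on $\cV$ gives $\|\nabla W\|\le C\cE$. Hence $\sum_{s,E}m_{s,E}|\Gamma_s|^2\le C\cE^2$, and \eqref{seg} completes the proof.
\end{proof}

\begin{corollary}\label{cor:coercive}
We have $\|\bv\|_h^2\le Ca_h(\bv,\bv)$ on $Y_h$. In particular, the MSCP-3 method has a symmetric and positive definite matrix and a unique solution.
\end{corollary}

\subsection{Reduction to a finite volume system}\label{sec:fv}

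For cells $E,E'$ that share a face of positive area, let $\delta_{EE'}=v_{E'}-v_E$. Faces on $\Gamma_D$ are included, with $v_{E'}=0$. For $\bv=(v,0,\Xi v)$, all quantities in $a_h$ can be expressed through these increments. Indeed, $a_E=\delta_{E^-E}/t_E$, and the relative wall values $\xi^E_{s,e}=\xi_{s,e}-v_E$ minimize $b$ subject to
\begin{equation}\label{rel}
\xi^E_{s,e}-\xi^{E'}_{s,e}=\delta_{EE'},\qquad G^0_{s,E}n=\frac{\xi^E_{s,e}-a_E(z_s-z_E)}d .
\end{equation}
With $R^E=a_E(z-z_E)+d\,g_{E,e}$, the function $\hat\xi^E=\hat\xi_e-v_E$ equals $\frac12(R^E+R^{E'}+\delta_{EE'})$ on an interior wall and $\delta_{EE'}$ on a boundary wall.

These formulas define $G\delta$ and the stabilizing terms for an \emph{arbitrary} family $\delta$ with $\delta_{E'E}=-\delta_{EE'}$. We define the tractions $\bt_{EE'}=-\bt_{E'E}$ by
\begin{equation}\label{tdef}
a_h(\bu_h,\delta)=\sum_{\text{faces}}\bt_{EE'}\cdot\delta_{EE'}\qquad\forall\,\delta .
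\end{equation}
They are local linear functions of $\bu_h$. Testing \eqref{method} with $v$ supported on one cell gives the balance of forces
\begin{equation}\label{conservation}
\sum_{E'}\bt_{EE'}+\int_Ef=0\qquad\text{for every cell }E .
\end{equation}

\begin{remark}
The matrix $G^0_{s,E}$ depends only on the cells at $s$ and those immediately below them. The correction $Z_{E,e}$ involves the segments of $E$ and of its neighbors across $e$. The term $S_3$ couples the cells of one degenerate block and their neighbors.

Suppose that there are no degenerate blocks, and that all columns have the same number of horizons, which are continuous across the walls. Then $R_{E,e}=\bar\xi+a_E(z-\bar z)$, where $\bar\xi$ and $\bar z$ are the $|s|$-weighted averages of $\xi_{s,e}$ and $z_s$. These averages are common to $E$ and $E'$, so $Z_{E,e}$ is a multiple of $a_{E'}-a_E$. Each term of $a_h$ then involves at most $2\times2\times2$ cells, and MSCP-3 has a 27-point stencil, however rough the horizons are.
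\end{remark}

\section{The multipoint stress method with four unknowns per cell (MSCP-4)}

In the second method $\lambda\ge0$ is arbitrary and $\varphi$ is retained. The MSCP-4 method is \eqref{method} with
\[
X_h=\{(v,\varphi,\Xi v):v\in P_h^3,\ \varphi\in P_h\}.
\]
By Corollary~\ref{cor:coercive}, its matrix is symmetric and positive definite. The tractions \eqref{tdef} are defined as before and satisfy \eqref{conservation}. The additional unknown controls the pressure jumps across the walls, much like a pressure stabilization. The vertical displacement controls the variation of the pressure between the layers.

\begin{theorem}[Inf-sup condition]\label{thm:infsup}
If {\bf(A1)} and {\bf(A2)} hold, the MSCP-4 space satisfies
\[
\|q\|\le CK(q),\qquad K(q):=\sup_{0\ne\bv\in X_h}\frac{(q,\dvr_h\bv)}{\|\bv\|_h},\qquad\forall\,q\in P_h .
\]
\end{theorem}

\begin{proof}
Let $q_T^y$ equal $q_E$ on $I_E(y)$, and let $q_T=q_T^{y_T}$. On an interior wall put $[q]=q_T^{y_e}-q_{T'}^{y_e}$, and define $A_1^2=h^2\sum_e\int_0^H[q]^2dz$. Sums over $e$ in this proof are over the interior walls. If all vectors $v_E$ are vertical, \eqref{green} gives
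\begin{equation}\label{divform}
(q,\dvr_h\bv)=\sum_E|E|q_E(a_E)_3+\sum_e|e|\int_0^H[q]\,\hat\xi_e\cdot n\,dz .
\end{equation}

\emph{Step 1: jumps across the walls.} For $\bv=(0,q,0)\in X_h$ we have $\hat\xi_e=h[q]n$ and $\|\bv\|_h=\|q\|$. Hence
\begin{equation}\label{A1}
A_1^2\le CK(q)\|q\| .
\end{equation}

\emph{Step 2: vertical oscillation.} In each column solve
\[
\tilde q_T-h^2\partial_z^2\tilde q_T=q_T,\qquad\partial_z\tilde q_T(0)=0,\qquad\tilde q_T(H)=0,
\]
and set
\[
A_2^2=\sum_T|T|\int_0^H\big(|q_T-\tilde q_T|^2+h^2|\partial_z\tilde q_T|^2\big)\,dz .
\]
Take $v_E=-h^2\partial_z\tilde q_T(z_E)\be_3$. Then $(a_E)_3$ is the mean of $q_T-\tilde q_T$ over $I_E(y_T)$. Integration by parts shows that the first sum in \eqref{divform} equals $A_2^2$. Furthermore,
\[
t_E|v_E|^2\le2\int_{I_E(y_T)}\big(h^4|\partial_z\tilde q_T|^2+t_E^2|q_T-\tilde q_T|^2\big)\,dz .
\]
So $\|(v,0,0)\|_h^2\le C\sum_E|E|(|a_E|^2+h^{-2}|v_E|^2)\le CA_2^2$. By Lemma~\ref{lem:Pi}, $\bv=\Pi(v,0,0)\in X_h$ satisfies $\|\bv\|_h\le CA_2$. Since $\hat\xi_e\cdot n=(\hat\xi_e-v_E)\cdot n$, the second sum in \eqref{divform} is at most $A_1\Theta(\bv)\le CA_1A_2$ in absolute value. Thus
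\begin{equation}\label{A2}
A_2\le C\big(K(q)+A_1\big).
\end{equation}

\emph{Step 3: a smooth approximation of $q$.} For $z\in I_E(y)$ and $\tilde z\in I_E(y_T)$,
\[
|q_E-\tilde q_T(z)|\le|q_T(\tilde z)-\tilde q_T(\tilde z)|+\int_{(z-\ell,z+\ell)\cap(0,H)}|\partial_z\tilde q_T| .
\]
Square, average over $\tilde z$, integrate over $z$, and use $t_E(y)\le4t_E$. For every $y\in\overline T$ this gives
\[
\int_0^H|q_T^y-\tilde q_T|^2dz\le C\int_0^H\big(|q_T-\tilde q_T|^2+h^2|\partial_z\tilde q_T|^2\big)\,dz .
\]
In particular, $h^2\sum_e\int_0^H|\tilde q_T-\tilde q_{T'}|^2\le C(A_1^2+A_2^2)$. Let $q^*(\cdot,z)$ be the continuous bilinear interpolant of the values $\tilde q_T(z)$ on the grid $\{\omega_r\}$, where a vertex on $\partial\omega$ takes the value of the nearest center. Then $q^*\in H^1(\Omega)$ vanishes on $\Gamma_N$. By the last two estimates and Poincar\'e's inequality,
\begin{equation}\label{qstar}
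\|q-q^*\|+h\|q^*\|_1\le C(A_1+A_2).
\end{equation}
By Lemma~\ref{lem:moll}, also $\beta(qI)\le C(A_1+A_2)$.

\emph{Step 4: the smooth part.} Since $\Gamma_N$ has positive measure, there is $w\in\cV$ with $\dvr w=q$ and $\|w\|_1\le C\|q\|$; see \cite{BBF}. Let $\tilde w$ be given by Lemma~\ref{lem:moll} with $\gamma=0$, and let $\bv=\Pi\cI\tilde w$ have the companion $W$. Lemmas~\ref{lem:bounds}, \ref{lem:interp}, and \ref{lem:Pi} give
\[
\|\bv\|_h+\|w-W\|_1+h^{-1}\|w-W\|\le C\|q\| .
\]
Since $q^*(w-W)$ vanishes on $\partial\Omega$,
\[
\|q\|^2=(q,\dvr_h\bv)+(qI,\nabla W-G\bv)+(q-q^*,\dvr(w-W))-(\nabla q^*,w-W).
\]
Lemma~\ref{lem:dual} and \eqref{qstar} imply $\|q\|\le C(K(q)+A_1+A_2)$. By \eqref{A1} and \eqref{A2}, the right side is at most $CK(q)+C(K(q)\|q\|)^{1/2}$. Young's inequality completes the proof.
\end{proof}

\section{Error estimates}

Let $\bu_h=(u_h,\varphi_h,\Xi u_h)$ be the solution of either method. The discrete stress is the symmetric field
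\[
\sigma_h=D_hG\bu_h+p_hI,\qquad p_h=\lambda\dvr_h\bu_h .
\]
All errors are bounded by the quantity
\begin{equation}\label{Rdef}
\cR=\alpha(u)+\beta(\sigma)+\|(D-D_h)\epsilon(u)\|+h\|f\| .
\end{equation}

\begin{theorem}\label{thm:error}
Assume {\bf(A1)} and {\bf(A2)}. The solution of the MSCP-3 method, with $\lambda=0$, and that of the MSCP-4 method, with any cellwise constant $\lambda\ge0$, satisfy
\[
\|\sigma-\sigma_h\|+\|\nabla u-G\bu_h\|+\|u-u_h\|+S(\bu_h)^{1/2}\le C\cR .
\]
The constant depends only on $\Omega$, $\mu$, $\mu_1$, $\rho$, and $\vartheta$.
\end{theorem}

\begin{proof}
Choose $w\in\cV^*$ and $\tau\in\X^*$ with $\|u-w\|_1+h|w|_{2,h}+\|\sigma-\tau\|+h|\tau|_{1,h}\le2\cR$. Comparison with $w$ and $\tau$ gives $\|\nabla u-Q_h\nabla u\|+\|\sigma-Q_h\sigma\|\le C\cR$. Since
\[
pI=\sigma-D_h\epsilon(u)-(D-D_h)\epsilon(u),
\]
also $\|p-Q_hp\|\le C\cR$. Let $q=Q_h\dvr u$, so that $\lambda q=Q_hp$. By Lemma~\ref{lem:interp}, the right side of \eqref{Pi} for $\cI w$, $q$, and $\tau$ is at most $C\cR$. Hence $\bw=\Pi\cI w\in X_h$ satisfies
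\begin{equation}\label{approx}
\|G\bw-\nabla u\|+S(\bw)^{1/2}+\|w_h-u\|\le C\cR,
\end{equation}
where $w_h$ is the first component of $\bw$. For the last term we used $\|u\|_1\le C\|f\|$.

For MSCP-4, \eqref{approx} gives $\|q-\dvr_h\bw\|\le C\cR$. By Theorem~\ref{thm:infsup}, $\dvr_h:X_h\to P_h$ has a uniformly bounded right inverse. We may therefore add to $\bw$ an element of $X_h$ of norm at most $C\cR$ so that $\dvr_h\bw=q$. By Lemma~\ref{lem:bounds}, \eqref{approx} remains true. Thus $\lambda\dvr_h\bw=Q_hp$ for both methods.

For $\bv\in X_h$ with companion $W$, we have $(\sigma,\nabla W)=(f,W)$. Therefore
\begin{align*}
a_h(\bw-\bu_h,\bv)={}&(D_hG\bw+Q_hp\,I-\sigma,G\bv)+\mu S(\bw,\bv)\\
&+(\sigma,G\bv-\nabla W)+(f,W-v).
\end{align*}
By \eqref{approx} and Lemmas~\ref{lem:bounds} and \ref{lem:dual}, the right side is at most $C\cR\|\bv\|_h$ in absolute value. Corollary~\ref{cor:coercive} gives $\|\bw-\bu_h\|_h\le C\cR$. With Lemma~\ref{lem:bounds} and \eqref{approx}, this bounds the last three terms in the theorem.

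For MSCP-4, the same identity and \eqref{ah} now give $|(Q_hp-p_h,\dvr_h\bv)|\le C\cR\|\bv\|_h$. So $\|Q_hp-p_h\|\le C\cR$ by Theorem~\ref{thm:infsup}. For MSCP-3, $p=p_h=0$. The bound for $\sigma-\sigma_h$ follows.
\end{proof}

\begin{corollary}\label{cor:rates}
The quantity $\cR$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item If $u\in\cV^*$, $\sigma\in\X^*$, and $D$ is Lipschitz on each cell with constant $L_D$, then
\[
\cR\le Ch\big(|u|_{2,h}+|\sigma|_{1,h}+(1+L_D)\|f\|\big).
\]
\item If $D$ is cellwise constant, $u\in H^{1+\gamma}$, and $\sigma\in H^\gamma$, with $0<\gamma\le1$ and $\gamma\ne\frac12$, then
\[
\cR\le C_\gamma h^\gamma\big(\|u\|_{1+\gamma}+\|\sigma\|_\gamma+\|f\|\big).
\]
\item For fixed data, $\cR\to0$ along every sequence of grids with $h\to0$ and fixed $\rho$ on which $\lambda$ is cellwise constant.
\end{enumerate}
\end{corollary}

\begin{proof}
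Part (i) follows from the definitions, and (ii) from Lemma~\ref{lem:moll}. For (iii), approximate $u$ in $\cV$ and $\sigma$ in $L^2$ by smooth fields that satisfy the boundary conditions. In addition, $D_h$ is uniformly bounded and converges to $D$ in measure.
\end{proof}

In part (i), the strain and stress may have jumps of order one across every horizon, and the number of layers may be arbitrarily large compared with $H/h$. Parts (ii) and (iii) cover singular solutions, such as those that occur where material interfaces meet a fault.

\subsection{Convergence of the tractions}

Let $\bt_{E,e}$ be the sum of the tractions $\bt_{EE'}$ over the side of $E$ in the wall $e$. This side has area $|e|t_E(y_e)$, and it is a single face if the wall is unfaulted. Let $\sigma_E=Q_h\sigma|_E$.

\begin{theorem}\label{thm:traction}
Under the assumptions of Theorem~\ref{thm:error},
\[
\sum_E\bigg(|E|\,\Big|\frac{\bt_{E^-E}-\sigma_EN_E}{|T|}\Big|^2+\sum_{e\subset\partial T}h^2t_E(y_e)\Big|\frac{\bt_{E,e}}{|e|t_E(y_e)}-\sigma_En\Big|^2\bigg)\le C\cR^2 .
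\]
\end{theorem}

\begin{proof}
For a lateral face, let $l_{EE'}$ be the sum of the lengths $|I_E(y)\cap I_{E'}(y)|$ over the midpoint and the two endpoints $y$ of $e$. On a boundary wall we use $|I_E(y)|$. The numbers $l_{EE'}$ on one side of $E$ add up to $3t_E(y_e)$. If $l_{EE'}=0$, then $\delta_{EE'}$ does not enter \eqref{tdef}, and $\bt_{EE'}=0$. For an arbitrary family $\delta$ as in Section~\ref{sec:fv}, set
\[
\|\delta\|_*^2=\sum_E|E||a_E|^2+\sum_{\text{lateral faces}}l_{EE'}|\delta_{EE'}|^2 .
\]
The choice $\xi^E_{s,e}=\delta_{EE'}/2$, or $\delta_{EE'}$ on a boundary wall, is admissible in \eqref{rel} and gives $\|G^0\|\le C\|\delta\|_*$. The minimizer differs from it by an element of $Y_h^0$. So the proof of Lemma~\ref{lem:Pi}, with $q=0$ and $\tau=0$, gives the same bound for the minimizer. The formulas for $R^E$ and $\hat\xi^E$, together with \eqref{prefix}, then yield
\[
\|G\delta\|+S(\delta)^{1/2}+\Theta(\delta)\le C\|\delta\|_* .
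\]

Let $\tau$ be as in the proof of Theorem~\ref{thm:error}. Using Lemma~\ref{lem:flux}, define
\[
\bt^\tau_{E^-E}=F_E^-,\qquad\bt^\tau_{EE'}=\int_{I_E(y_e)\cap I_{E'}(y_e)}\psi_{T,e}\,dz,
\]
with the integral over $I_E(y_e)$ on a boundary wall. The identity \eqref{green} and the estimate \eqref{dual} involve only increments, so they hold for $\delta$. Since $\hat\xi^E-\hat\xi^{E'}=\delta_{EE'}$, the sum in \eqref{dual} equals $\sum\bt^\tau_{EE'}\cdot\delta_{EE'}$. Moreover $a_h(\bu_h,\delta)=(\sigma_h,G\delta)+\mu S(\bu_h,\delta)$. Theorem~\ref{thm:error} therefore gives
\[
\Big|\sum_{\text{faces}}(\bt-\bt^\tau)_{EE'}\cdot\delta_{EE'}\Big|\le C\cR\|\delta\|_*\qquad\forall\,\delta .
\]
By duality,
\[
\sum_E\frac{t_E}{|T|}|(\bt-\bt^\tau)_{E^-E}|^2+\sum_{l_{EE'}>0}\frac{|(\bt-\bt^\tau)_{EE'}|^2}{l_{EE'}}\le C\cR^2 .
\]
Sum over the faces of each side with the Cauchy--Schwarz inequality. The result then follows from \eqref{fluxerr} and $\|Q_h(\sigma-\tau)\|\le2\cR$.
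\end{proof}

\subsection{A multipoint flux method for Darcy flow}

Consider $-\dvr(\mathsf K\nabla u)=f$ for a scalar pressure $u$, with $u=0$ on $\Gamma_D$ and no flow across $\Gamma_N$. The tensor $\mathsf K$ is measurable and symmetric, with eigenvalues in $[\mu,\mu_1]$. Let $\sigma=\mathsf K\nabla u$ and $\mathsf K_h=Q_h\mathsf K$. We take scalar unknowns $v_E$ and $\xi_{s,e}$ in \eqref{G0}--\eqref{G}, set $\varphi=0$, and use
\[
b(\bu,\bv)=(\mathsf K_hG^0\bu,G^0\bv),\qquad a_h(\bu,\bv)=(\mathsf K_hG\bu,G\bv)+\mu S_2(\bu,\bv).
\]
No block term is needed.

\begin{theorem}\label{thm:darcy}
Assume {\bf(A1)} and {\bf(A2)}. The resulting method \eqref{method} has one unknown per cell and a symmetric and positive definite matrix, and it satisfies \eqref{conservation}. Theorems~\ref{thm:error} and \ref{thm:traction} and Corollary~\ref{cor:rates} hold with $\sigma_h=\mathsf K_hG\bu_h$, $S=S_2$, and with $D$ and $\epsilon(u)$ replaced by $\mathsf K$ and $\nabla u$.
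\end{theorem}

\begin{proof}
The form $b$ is coercive on $Y_h^0$ by definition, and $a_h$ is coercive by \eqref{GG0}. These facts replace Lemma~\ref{lem:segment} and Theorem~\ref{thm:korn}. Apart from the statements about $S_1$ and $S_3$, which are not needed, the lemmas of Section 2 hold row by row. Lemma~\ref{lem:Pi} holds without the terms in $q$ and $S_1$; in its proof take $\chi_0=0$. The proofs for MSCP-3 in this section then apply unchanged.
\end{proof}

\begin{remark}
Let the physical grid be the image of our grid under a bi-Lipschitz map $\Phi$ that is of class $C^{1,1}$ on each column. This allows inclined pillars, a curved top surface, and a smoothly distorted horizontal grid. The pulled-back Darcy problem has the tensor $|\det\nabla\Phi|\,(\nabla\Phi)^{-1}\mathsf K(\nabla\Phi)^{-T}$, which is cellwise Lipschitz if $\mathsf K$ is. Theorem~\ref{thm:darcy} applies to it, with constants that also depend on $\Phi$.
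\end{remark}

\section{Conclusion}

We constructed two conservative, symmetric and positive definite multipoint stress methods on corner-point grids with vertical pillars. Their stability and error bounds hold uniformly for thin layers, twisted faces, pinch-outs, and faults, with no local coercivity condition. MSCP-3 uses one displacement vector per cell. MSCP-4 uses one more scalar and is uniformly accurate in the incompressible limit. The same construction gives a symmetric multipoint flux method, so that flow and deformation can be discretized on one geological grid. Questions left open include inclined pillars for elasticity, constants independent of the contrast in the shear stiffness, and preconditioners that are robust with respect to the layer thickness.

\end{document}
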